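# ALGEBRAIC SOLUTIONS OF CERTAIN PAINLEVÉ–VI EQUATIONS AND TOTALLY POSITIVE INTEGERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dubrovin and Mazzocco that the non-resonant equations PVI$\mu$ have exactly five algebraic solutions, up to symmetries. The finite orbits of the braid group are found from one inequality between norms of totally positive algebraic integers. Neither vanishing sums of roots of unity nor finite reflection groups are used. The five solutions are then obtained from a single formula and verified by hand, without asymptotic analysis.

## INTRODUCTION

This paper concerns the equation

$$
\begin{aligned}
y_{xx}={}&\frac12\left(\frac1y+\frac1{y-1}+\frac1{y-x}\right)y_x^2-\left(\frac1x+\frac1{x-1}+\frac1{y-x}\right)y_x\\
&+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\left[(2\mu-1)^2+\frac{x(x-1)}{(y-x)^2}\right],
\end{aligned}
\tag{PVI$\mu$}
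$$

where $\mu\in\mathbb C$ and, throughout, $2\mu\notin\mathbb Z$. Dubrovin and Mazzocco [DM] proved that the symmetries of this family reduce every algebraic solution to one of five. They are named after the tetrahedron, the cube, the icosahedron, the great icosahedron and the great dodecahedron.

The theorem contains two difficulties. The first is to find the finite orbits of the braid group on the surfaces

$$x_1^2+x_2^2+x_3^2-x_1x_2x_3=\kappa,\qquad \kappa=4\sin^2\pi\mu .$$

Two methods are given in [DM]. One determines all vanishing sums of four cosines of rational angles, and then examines the resulting triangles case by case. Vanishing sums also underlie the treatment of Felikson and Tumarkin [FT], in the language of quivers. The other method, due to Vinberg, shows that an auxiliary reflection group is finite. Michel [Mi] shortened this step considerably, and his version is the simplest earlier argument known to us. To obtain the list from it, one still needs the classification of finite reflection groups of rank three, and the computation of the braid orbits on their generating triples. The more general results of Lisovyy and Tykhyy [LT] and of Lam, Landesman and Litt [LLL] rest respectively on a computer search, and on Hodge theory together with complex reflection groups.

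The second difficulty is to produce an algebraic solution for each orbit. In [DM] this is done through connection formulae for the behaviour at $0,1,\infty$, and the last solution takes about ten pages to print. Boalch [Bo] later found a short parametrization of an equivalent solution.

Our approach is as follows. In Sections 1.1 and 1.2 we bound the number of algebraic solutions by the number of finite orbits. Section 1.3 contains the main new argument. On a finite orbit $x_1=2\cos(\pi m/n)$, and

$$4-x_1^2=(4-\kappa)+(\kappa-x_1^2)$$

is a sum of two totally positive algebraic integers. Taking norms gives $n\le5$ at once. A pigeonhole argument shows that the orbit contains a triple $(0,v,w)$, and the five cases are read off from the fact that $vw$ is again a coordinate. No orbit has to be enumerated.

In the second part we show that the bound is attained. Each solution is encoded by four polynomials in one variable, of degree at most four, and is verified by three differentiations. The Classification Theorem is stated and proved in Section 2.3.

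The only result on Painlevé equations that we quote is their classical description by Schlesinger equations (Theorem 1.1). We do not need the Painlevé property or the solvability of the inverse monodromy problem. The connection formulae of [DM] are neither used nor reproved.

**Remark 0.1.** The following ingredients are borrowed.

- The reduction to braid orbits and the rationality of the angles are from [DM]; we prove them again. The inequality $\kappa<4$ is proved differently in [DM] and [Mi].
- Passing to Galois conjugate orbits is Vinberg's idea (see [DM], Section 1.4.2).
- The lower bound for the norm of a sum of totally positive integers is a standard tool in the study of indecomposable integers (see, for example, [KY]).
- The matrix equation of Section 2.1 comes from Dubrovin's theory of Frobenius manifolds [Dub], in the form used by Kato, Mano and Sekiguchi [KMS]. The shape of the polynomials in Section 2.2 was suggested by the three polynomial prepotentials of [Dub] and the two algebraic ones of [KMS].

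## 1. ANALYTIC CONTINUATION AND FINITE ORBITS OF THE BRAID GROUP

### 1.1. Schlesinger equations and symmetries of PVI$\mu$.

**1.1.1. The isomonodromy description.** Consider Fuchsian systems

$$\frac{dY}{dz}=A(z)Y,\qquad A(z)=\sum_{i=1}^3\frac{A_i}{z-u_i},\tag{1.1}$$

with distinct poles $u_i$ and $2\times2$ residues such that

$$A_i^2=0,\qquad A_i\ne0,\qquad A_1+A_2+A_3=-\operatorname{diag}(\mu,-\mu).\tag{1.2}$$

By a *Schlesinger triple* we mean a local holomorphic solution $A_i(u_1,u_2,u_3)$ of (1.2) and of

$$dA_i=\sum_{j\ne i}[A_j,A_i]\,d\log(u_i-u_j).\tag{1.3}$$

By (1.3), translations of $u$ do not change the $A_i$, and dilations conjugate them by a diagonal matrix.

Put $P(z)=\prod(z-u_i)$. The polynomial $P(z)A(z)_{12}$ has degree at most one, and its coefficient of $z$ is $k=\sum u_i(A_i)_{12}$. If $k\neq0$, denote its root by $q$, and set

$$x=\frac{u_2-u_1}{u_3-u_1},\qquad y=\frac{q-u_1}{u_3-u_1}.\tag{1.4}$$

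The next result is classical (see [Fuchs], [Sch], and [JM], Appendix C).

**Theorem 1.1.**

i) *The system (1.3) is completely integrable and preserves (1.2). Along its solutions the monodromy of (1.1) is constant up to conjugation.*

ii) *If a Schlesinger triple has $k\not\equiv0$ and $q\not\equiv u_i$ for all $i$, then $y$ depends only on $x$ and solves PVI$\mu$.*

iii) *Every solution of PVI$\mu$ arises in this way, from a triple that is unique up to a constant diagonal conjugation. With $D=\operatorname{diag}(k,1)$, the entries of $D^{-1}A_iD$ and the derivatives $\partial\log k/\partial u_i$ are rational functions of $u,y,y_x$, regular for $y\ne0,1,x$.*

**Lemma 1.1.** *Every Schlesinger triple satisfies the hypothesis of* ii).

*Proof.* Suppose that $(A_1)_{12}\equiv0$. Then $A_1$ is strictly lower triangular and non-zero. The $(1,1)$ entry of $\partial A_1/\partial u_j=[A_1,A_j]/(u_1-u_j)$ gives $(A_j)_{12}\equiv0$ for $j=2,3$. All three nilpotent matrices then have zero diagonal, contrary to $\mu\ne0$. The same argument applies to the other indices, so no $(A_i)_{12}$ vanishes identically.

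From (1.3) we get

$$\frac{\partial}{\partial u_j}\sum_i u_iA_i=A_j+[A_1+A_2+A_3,A_j],\qquad\text{hence}\qquad \frac{\partial k}{\partial u_j}=(1-2\mu)(A_j)_{12}.$$

Thus $k\not\equiv0$. Finally $(A_i)_{12}=k(u_i-q)/P'(u_i)$, so $q\not\equiv u_i$. QED

**1.1.2. The symmetries.** We use the same symmetries as [DM]. They act on pairs $(\mu,y)$.

1. The group $S_3$ permutes the pairs $(u_i,A_i)$. This action is generated by $(x,y)\mapsto(1/x,y/x)$ and $(x,y)\mapsto(1-x,1-y)$.
2. The change $\mu\mapsto1-\mu$ leaves the equation and $y$ unchanged.
3. Conjugation of the $A_i$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ changes $\mu$ to $-\mu$. It replaces $q$ by the root $\tilde q$ of $P(z)A(z)_{21}$.

By Lemma 1.1 the third symmetry is defined on every solution. By Theorem 1.1 iii) the new solution is a rational function of $x,y,y_x$. Hence all the symmetries preserve algebraicity. We consider an algebraic solution together with all its branches, and call two solutions *equivalent* if they are related by a composition of symmetries.

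The last two symmetries are involutions commuting with $S_3$. They act on $\mu$ through the infinite dihedral group $\mu\mapsto\pm\mu+n$, $n\in\mathbb Z$, and this action is free for $2\mu\notin\mathbb Z$. Therefore *equivalent solutions with the same $\mu$ are related by $S_3$.*

### 1.2. Monodromy data of algebraic solutions.

Choose a standard system of simple loops around $u_1,u_2,u_3$, so that the product $M_1M_2M_3$ of the monodromy matrices of (1.1) is the monodromy along a large circle. Each $M_i$ is conjugate to $\exp(2\pi iA_i)$, so it is unipotent and different from the identity. Writing $\langle\cdot,\cdot\rangle$ for the determinant of two vectors, we have

$$M_iv=v+\langle e_i,v\rangle e_i,$$

where $e_i\in\mathbb C^2\setminus\{0\}$ is unique up to sign. Put

$$x_1=\langle e_2,e_3\rangle,\qquad x_2=\langle e_3,e_1\rangle,\qquad x_3=\langle e_1,e_2\rangle .$$

The conjugacy class of $(M_1,M_2,M_3)$ determines this triple up to changes of two signs. Expanding the product gives $\operatorname{Tr}(M_1M_2M_3)=2-\kappa$, where

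$$\kappa:=x_1^2+x_2^2+x_3^2-x_1x_2x_3 .$$

This trace equals $2\cos2\pi\mu$, so

$$\kappa=4\sin^2\pi\mu\ne0,4.\tag{1.5}$$

As in [DM], a triple with at most one zero coordinate is called *admissible*. Our triple is admissible, because two zeros would make all the $e_i$ parallel and give $\kappa=0$.

**Lemma 1.2.** *For fixed $\mu$, poles and loops, the triple $(x_1,x_2,x_3)$ determines the system (1.1), (1.2) up to diagonal conjugation.*

*Proof.* Some coordinate is non-zero, say $x_3$. It determines the basis $e_1,e_2$ up to $SL_2(\mathbb C)$, and $e_3$ is then found from the identity $x_1e_1+x_2e_2+x_3e_3=0$. So two systems with the same triple have fundamental matrices $Y,\hat Y$ with the same monodromy.

All four singular points are non-resonant. Near each of them, in a local coordinate $w$, we therefore have $Y=H(w)w^L$ and $\hat Y=\hat H(w)w^{\hat L}$, with $H,\hat H$ holomorphic and invertible. The matrices $L,\hat L$ have the same eigenvalues, $0,0$ or $\pm\mu$, and $e^{2\pi iL}=e^{2\pi i\hat L}$. Hence $L=\hat L$. It follows that $\hat YY^{-1}$ is holomorphic on the sphere, and so constant. It conjugates one system to the other and commutes with $\operatorname{diag}(\mu,-\mu)$. QED

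**Definition.** Let $\Gamma$ be the group of transformations of $\mathbb C^3$ generated by the changes of two signs, the cyclic permutations of the coordinates, and

$$T(x_1,x_2,x_3)=(x_1,\;x_3,\;x_1x_3-x_2).$$

It preserves $\kappa$ and admissibility.

**Theorem 1.2.** *The number of algebraic solutions of PVI$\mu$, counted modulo $S_3$, is at most the number of finite $\Gamma$-orbits of admissible triples with $\kappa=4\sin^2\pi\mu$.*

*Proof.* Let $y$ be algebraic. Outside a finite $S_3$-invariant set $Z$ of values of $x$, all the branches of $y$ and of its $S_3$-images are holomorphic and different from $0,1,x$. Fix $u^0$ with $x(u^0)\notin Z$, and a system of loops. These branches form a finite set $\mathcal B$ of germs at $x(u^0)$. Let $O(y)$ be the finite set of their triples, with all the allowed choices of signs.

We claim that $O(y)$ is $\Gamma$-invariant. Any braid is represented by a path from $u^0$ to a permutation of $u^0$, along which $x(u)\notin Z$. By Theorem 1.1 iii), the Schlesinger triple of a germ in $\mathcal B$ continues along this path. After renumbering the poles, we arrive at another germ in $\mathcal B$.

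The monodromy along the transported loops has not changed. Hence the monodromy along the original loops changes by Artin's action of the braid group (see [Bir]), which is generated by

$$\sigma_i:\ (M_i,M_{i+1})\mapsto(M_iM_{i+1}M_i^{-1},\,M_i),\qquad i=1,2.$$

The move $\sigma_2$ replaces $(e_1,e_2,e_3)$ by $(e_1,\,e_3+x_1e_2,\,e_2)$. The new triple is $(-x_1,-x_3,x_1x_3-x_2)$, which is $T(x_1,x_2,x_3)$ up to two signs. The move $\sigma_1$ followed by $\sigma_2$ gives a conjugate of $(M_2,M_3,M_1)$, and so permutes the $x_i$ cyclically. This proves the claim.

Now take finitely many algebraic solutions, no two of them related by $S_3$, and use the same $u^0$ and loops for all. Their sets $\mathcal B$ are disjoint, so by Lemma 1.2 their sets $O(y)$ are disjoint. Each of these contains a finite orbit. QED

### 1.3. Classification of the finite orbits.

Put $\tau=(1+\sqrt5)/2$.

**Theorem 1.3.** *A finite $\Gamma$-orbit of admissible triples with $\kappa\ne4$ contains one of the triples*

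$$(0,1,1),\quad(0,1,\sqrt2),\quad(0,1,\tau),\quad(0,1,\tau^{-1}),\quad(0,\tau,\tau^{-1}).\tag{1.6}$$

Let $O$ be such an orbit, and let $X$ be the finite set of all the coordinates of its points. Then $X=-X$, and each element of $X$ occurs as a first coordinate.

For $(x_1,x_2,x_3)\in O$ and $j\in\mathbb Z$ we have $T^j(x_1,x_2,x_3)=(x_1,w_j,w_{j+1})$, where

$$w_0=x_2,\qquad w_1=x_3,\qquad w_{j+1}=x_1w_j-w_{j-1}.$$

The sequence $w_j\in X$ is periodic, and it is non-zero by admissibility. So a root of $\lambda^2-x_1\lambda+1$ is a root of unity, that is,

$$x_1=2\cos\theta,\qquad\theta=\frac{\pi m}{n},\qquad0\le m\le n,\quad\gcd(m,n)=1 .$$

We call $n$ the *denominator* of $x_1$. If $x_1=2$, the $w_j$ form a periodic arithmetic progression, so $x_2=x_3$ and $\kappa=4$. Therefore $X$ consists of algebraic integers in the open interval $(-2,2)$, and $n\geq 2$.

Solving the recursion, we get

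$$w_j=R\cos(j\theta+\psi),\qquad R>0,\quad\psi\in\mathbb R .$$

Since $\kappa-x_1^2=w_0^2+w_1^2-x_1w_0w_1$, it follows that

$$\kappa-x_1^2=R^2\sin^2\theta,\qquad4-\kappa=(4-R^2)\sin^2\theta .\tag{1.7}$$

**Lemma 1.3.** *At every point of $O$ we have $x_1^2<\kappa<4$ and $R<2$.*

*Proof.* First take a point with $x_1=\max X$, so that $0<\theta<\pi/2$. Choose $j$ with $|j\theta+\psi|\le\theta/2$. Then

$$R\cos\frac\theta2\le w_j\le2\cos\theta<2\cos\frac\theta2 .$$

Thus $R<2$, and $\kappa<4$ by (1.7). As $\kappa$ is constant on $O$, (1.7) gives the assertions at all the points. QED

**Lemma 1.4.** $X\subset\{0,\ \pm1,\ \pm\sqrt2,\ \pm\tau,\ \pm\tau^{-1}\}$.

*Proof.* Let $F=\mathbb Q(X)$, with degree $d$ and norm $N$. The group $\Gamma$ acts by polynomials with integer coefficients. So any embedding $F\to\mathbb C$ carries $O$ to a finite orbit of admissible triples with $\kappa\ne4$, to which Lemma 1.3 applies. The algebraic integers $4-\kappa$ and $\kappa-x_1^2$ are therefore totally positive, and their norms are at least $1$. The inequality of the arithmetic and geometric means, applied in each embedding, gives

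$$N(4-x_1^2)\ \ge\ 2^d\,N(4-\kappa)^{1/2}\,N(\kappa-x_1^2)^{1/2}\ \ge\ 2^d .$$

In other words, the geometric mean of the conjugates of $4-x_1^2$ is at least $2$.

On the other hand $4-x_1^2=(1-\zeta)(1-\zeta^{-1})$, where $\zeta=e^{2i\theta}$ is a primitive $n$-th root of unity. So this mean equals $\Phi_n(1)^{2/\varphi(n)}$, where $\Phi_n$ is the cyclotomic polynomial and $\varphi(n)$ is its degree. We obtain

$$\Phi_n(1)^2\ge2^{\varphi(n)} .$$

Now $\Phi_n(1)=p$ if $n$ is a power of a prime $p$, and $\Phi_n(1)=1$ otherwise. Hence $n=p^r$ with $p^2\ge2^{(p-1)p^{r-1}}$. This fails for $p\geq7$, and it forces $r\le2$ for $p=2$ and $r=1$ for $p=3,5$. So $n\in\{2,3,4,5\}$, which gives the stated values. QED

**Lemma 1.5.** $0\in X$.

*Proof.* Take a point of $O$ at which the denominator $n$ of $x_1$ is as large as possible. Modulo $\pi$, the angles $j\theta+\psi$ run through $n$ equally spaced values. One of them is within $\pi/2n$ of $\pi/2$, and for it

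$$|w_j|\le R\sin\frac{\pi}{2n}<2\sin\frac{\pi}{2n}.$$

But a non-zero element of $X$, with denominator $n'\le n$, satisfies

$$\left|2\cos\frac{\pi m'}{n'}\right|=2\sin\frac{\pi|n'-2m'|}{2n'}\ge2\sin\frac{\pi}{2n}.$$

Therefore $w_j=0$. QED

**Proof of Theorem 1.3.** By Lemma 1.5, after a cyclic permutation and changes of signs, $O$ contains a point $(0,v,w)$ with $v,w>0$. The order of $v$ and $w$ is immaterial, since $T(0,v,w)=(0,w,-v)$. Moreover $T(w,0,v)=(w,v,vw)$. By Lemma 1.4, the three numbers $v$, $w$, $vw$ all belong to $\{1,\sqrt2,\tau,\tau^{-1}\}$. So either one of $v,w$ equals $1$, or $\{v,w\}=\{\tau,\tau^{-1}\}$. QED

The values of $\kappa$ at the triples (1.6) are $2,\ 3,\ 1+\tau^2,\ 1+\tau^{-2},\ 3$. They equal $4\sin^2\pi\mu$ for

$$\mu=-\frac14,\quad-\frac13,\quad-\frac25,\quad-\frac15,\quad-\frac13\tag{1.8}$$

respectively. The number $\sin^2\pi\mu$ determines $\mu$ up to $\mu\mapsto\pm\mu+n$, and these changes are realized by symmetries. So Theorems 1.2 and 1.3 give the following.

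**Corollary 1.1.** *Every algebraic solution of PVI$\mu$ is equivalent to one with $\mu$ in the list (1.8). Modulo $S_3$, there is at most one algebraic solution for each of $\mu=-\frac14,-\frac25,-\frac15$, and there are at most two for $\mu=-\frac13$.*

## 2. CONSTRUCTION OF THE ALGEBRAIC SOLUTIONS

### 2.1. Solutions defined by four polynomials.

**2.1.1. Two invariants.** For a Schlesinger triple, with $q,\tilde q$ as in Section 1.1, put

$$z_*=-\frac1\mu\sum_iu_i(A_i)_{11},\qquad h=u_1+u_2+u_3-3z_* ,$$

and, provided that $h\not\equiv0$,

$$I=1-\frac{q-z_*}{h},\qquad J=1-\frac{\tilde q-z_*}{h}.$$

The points $q,\tilde q,z_*$ are unchanged by diagonal conjugations and by renumbering the poles. Under an affine change of $z$ they move together with the poles. Hence $I$ and $J$ depend only on $x$. Any algebraic relation between them is preserved by analytic continuation and by $S_3$.

**2.1.2. The construction.** Given polynomials $c,\delta,\alpha,\beta$ in a variable $s$, define

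$$f=\alpha+c\delta,\qquad a=\beta+c\alpha,\qquad b=\alpha^2+(c-\delta)\beta,\qquad\gamma=\frac{c'}{1+\mu}.\tag{2.1}$$

**Theorem 2.1.** *Suppose that*

$$f'=\gamma\delta,\qquad a'=(1-\mu)\gamma\alpha,\qquad b'=(1-2\mu)\gamma\beta .\tag{2.2}$$

*Suppose also that $bf\gamma\not\equiv0$, that $c^2/f$ is not constant, and that for some $s$ the polynomial $\lambda^3-\delta\lambda^2-2\alpha\lambda-\beta$ has distinct roots. Let $u_1,u_2,u_3$ be the roots of*

$$P(z)=z^3-fz^2-(2ac+b)z+b(f-c^2)-a^2 .\tag{2.3}$$

*Then*

$$x=\frac{u_2-u_1}{u_3-u_1},\qquad y=\frac{f-a^2/b-u_1}{u_3-u_1}\tag{2.4}$$

*is an algebraic solution of PVI$\mu$. Its invariants are $I=a^2/(bf)$ and $J=c^2/f$.*

*Proof.* Introduce the matrices

$$K=\begin{pmatrix}0&\alpha&\beta\\1&\delta&\alpha\\0&1&0\end{pmatrix},\qquad U=\begin{pmatrix}0&a&b\\c&f&a\\1&c&0\end{pmatrix},\qquad V=\begin{pmatrix}\mu&0&0\\0&0&0\\0&0&-\mu\end{pmatrix}.$$

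The two cubics in the statement are the characteristic polynomials of $K$ and $U$. The relations (2.1) and (2.2) say that

$$U=K^2+(c-\delta)K-\alpha\mathbf 1,\qquad U'=\gamma\,(K+[K,V]).\tag{2.5}$$

We work in a small disc where $K=\Psi\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)\Psi^{-1}$, with $\Psi$ holomorphic and the $\lambda_i$ distinct. The spectral projectors $E_i$ of $K$ satisfy $E_i'=[W,E_i]$, where $W=\Psi'\Psi^{-1}$. By (2.5) we have $U=\sum u_iE_i$ and

$$\sum_iu_i'E_i+[W,U]=\gamma\,(K+[K,V]).$$

Multiply this by $E_i$ on the left and by $E_j$ on the right. For $i=j$ we get $u_i'=\gamma\lambda_i$. In particular the $u_i$ are distinct, after passing to a smaller disc. For $i\ne j$ we get

$$E_iWE_j=-\ell_{ij}\,E_iVE_j,\qquad\ell_{ij}:=\frac{u_i'-u_j'}{u_i-u_j}.$$

Consequently

$$E_i'=\sum_{j\ne i}(E_jWE_i-E_iWE_j)=\sum_{j\ne i}\ell_{ij}\,(E_iVE_j-E_jVE_i).$$

Multiplying by $V$ on the right, we see that the matrices $B_i=-E_iV$ satisfy (1.3) along the curve $u(s)$. Their sum is $-V$.

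The second column of each $B_i$ is zero. On such matrices, deleting the second row and column respects products. So the resulting $2\times2$ matrices $A_i$ also satisfy (1.3) along $u(s)$, and their sum is $-\operatorname{diag}(\mu,-\mu)$.

Being a polynomial in $K$, the projector $E_i$ is symmetric about the antidiagonal. It has rank one, so $(E_i)_{mn}=v_mv_{4-n}$ for an eigenvector $v$ of $K$. Hence

$$A_i=-\mu\begin{pmatrix}v_1v_3&-v_1^2\\v_3^2&-v_1v_3\end{pmatrix}.$$

This matrix is nilpotent. It is non-zero, since $(0,1,0)^T$ is not an eigenvector of $K$. Thus (1.2) holds. By complete integrability, the $A_i(s)$ are the restriction to $u(s)$ of a Schlesinger triple.

To find $q$ and $\tilde q$, take the corner entries of $\sum B_i/(z-u_i)=-(z-U)^{-1}V$:

$$A(z)_{12}=\mu\,\frac{b(z-f)+a^2}{P(z)},\qquad A(z)_{21}=-\mu\,\frac{z-f+c^2}{P(z)}.$$

So $q=f-a^2/b$ and $\tilde q=f-c^2$. From $\sum u_iB_i=-UV$ we get $z_*=0$, whence $h=\operatorname{Tr}U=f$. This gives the stated $I$ and $J$.

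As $J$ is not constant, neither is $x(s)$. By Lemma 1.1 and Theorem 1.1, (2.4) is a solution of PVI$\mu$. It is algebraic because $x$ and $y$ are algebraic functions of $s$. QED

### 2.2. The five solutions.

Consider the following data, labelled as in [DM].

| | $\mu$ | $c$ | $\delta$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
| $(A_3)$ | $-\frac14$ | $3s$ | $0$ | $1$ | $2s$ |
| $(B_3)$ | $-\frac13$ | $2s$ | $1$ | $s+1$ | $2s$ |
| $(H_3)$ | $-\frac25$ | $3s$ | $2$ | $4s+2$ | $2s^2+8s$ |
| $(H_3)'$ | $-\frac15$ | $s^4+8s$ | $-6s$ | $18s^2$ | $-72(s^3+8)$ |
| $(H_3)''$ | $-\frac13$ | $4s(2s+3)$ | $6(3s+5)$ | $6(11s^2+30s+15)$ | $72s(3s^2+10s+15)$ |

**Lemma 2.1.** *Each row satisfies the hypotheses of Theorem 2.1.*

*Proof.* The formulae (2.1) give:

| | $\gamma$ | $f$ | $a$ | $b$ |
|---|---|---|---|---|
| $(A_3)$ | $4$ | $1$ | $5s$ | $6s^2+1$ |
| $(B_3)$ | $3$ | $3s+1$ | $2s^2+4s$ | $5s^2+1$ |
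| $(H_3)$ | $5$ | $10s+2$ | $14s^2+14s$ | $6s^3+36s^2+4$ |
| $(H_3)'$ | $5(s^3+2)$ | $-6(s^5+5s^2)$ | $18(s^6+4s^3-32)$ | $-36(2s^7+35s^4+224s)$ |
| $(H_3)''$ | $6(4s+3)$ | $18(8s^3+29s^2+30s+5)$ | $48(11s^4+51s^3+75s^2+45s)$ | $36(48s^5+245s^4+600s^3+450s^2+225)$ |

In the first three rows (2.2) is immediate. In the last two rows we find respectively

$$(f',a',b')=(s^3+2)\,\bigl(-30s,\ \ 108s^2,\ \ -504(s^3+8)\bigr),$$

$$(f',a',b')=(4s+3)\,\bigl(36(3s+5),\ \ 48(11s^2+30s+15),\ \ 720s(3s^2+10s+15)\bigr),$$

in agreement with (2.2).

In every row $\deg c^2>\deg f$, so $c^2/f$ is not constant. At $s=0$ the polynomials $\lambda^3-\delta\lambda^2-2\alpha\lambda-\beta$ are

$$\lambda(\lambda^2-2),\quad\lambda(\lambda^2-\lambda-2),\quad\lambda(\lambda^2-2\lambda-4),\quad\lambda^3+576,\quad\lambda(\lambda^2-30\lambda-180),$$

and each has distinct roots. QED

**Lemma 2.2.** *The solutions $(B_3)$ and $(H_3)''$ are not related by $S_3$.*

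*Proof.* If they were, the two maps $s\mapsto(I,J)$ from $\mathbb P^1$ to $\mathbb P^1\times\mathbb P^1$ would have the same image. For $(B_3)$, the function $J=4s^2/(3s+1)$ vanishes only at $s=0$, and there $I=0$. For $(H_3)''$, at $s=-3/2$ we have $c=0$, $f=-63/2$ and $a=-729$. So $J=0$ and $I\ne0$ at this point. QED

### 2.3. Completeness of the list.

**Classification Theorem** (Dubrovin and Mazzocco). *Let $2\mu\notin\mathbb Z$. Under the symmetries of Section 1.1.2, every algebraic solution of PVI$\mu$ is equivalent to exactly one of the five algebraic solutions*

$$(A_3),\quad(B_3),\quad(H_3),\quad(H_3)',\quad(H_3)''$$

*given by (2.3), (2.4) and the tables of Section 2.2. For the values (1.8) of $\mu$, these solutions and their $S_3$-images are all the algebraic solutions.*

*Proof.* Theorem 2.1 and Lemma 2.1 provide one algebraic solution for each of $\mu=-\frac14,-\frac25,-\frac15$, and two for $\mu=-\frac13$. By Lemma 2.2 the last two are distinct modulo $S_3$. So the bounds of Corollary 1.1 are attained, and the list is complete.

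Equivalent solutions have the same value of $\sin^2\pi\mu$, so only $(B_3)$ and $(H_3)''$ could be equivalent. Having the same $\mu$, they would then be related by $S_3$, which Lemma 2.2 excludes. QED

**Remark 2.1.** The representatives in [DM], Section 2.4, are taken at the same values (1.8) of $\mu$. By the last assertion of the theorem they coincide with ours modulo $S_3$, and only the two labels for $\mu=-\frac13$ have to be matched. In the row $(B_3)$ put $2s+1=t^2$. The roots of (2.3) are $u_1=1-3s$, $u_2=3s-t^3$, $u_3=3s+t^3$, and (2.4) becomes

$$x=\frac{(2-t)^2(1+t)}{(2+t)^2(1-t)},\qquad y=\frac{(2-t)(1+t)(t^2-3)^2}{(2+t)(5t^4-10t^2+9)} .$$

This is the three-branch solution of the cube. (In the arXiv text of [DM], a second factor $2-t$ is printed in place of $(t^2-3)^2$.) The eighteen-branch solution of the great dodecahedron is therefore given by the last row.

**Remark 2.2.** Since the bounds are attained, the five triples (1.6) do have finite and pairwise distinct orbits. In [DM], Theorem 1.6, this list is derived under a formally weaker hypothesis: all the coordinates along the orbit have the form $2\cos\pi r$ with $r\in\mathbb Q$. These coordinates lie in the number field generated by one triple, and a number field contains only finitely many numbers of this form. So such an orbit is finite, and Theorem 1.3 applies to it when $\kappa\neq4$.
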